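\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Fixed sets of locally linear periodic maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\mc}{\mathcal}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\maketitle

\section{Introduction and Main Results}

A classical problem, going back to the work of P.~A.~Smith, is to decide which manifolds are fixed sets of periodic maps of spheres.

Very few are if the period is a power of a prime $p$, because the fixed set is then a mod $p$ homology sphere \cite{Sm}. For other periods this restriction disappears. The corresponding problem for diffeomorphisms of Euclidean spaces and of disks was solved by Edmonds and Lee \cite{EL} and by Oliver \cite{O}. On spheres there are answers for several families of groups \cite{MP,M}. They depend on the group having a fixed point free action on a disk, and a cyclic group never has one.

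We solve the problem for locally linear periodic maps. Two conditions are easily seen to be necessary: the fixed set is orientable, and its Euler characteristic is given by the Lefschetz formula. It turns out that there are no others.

\medskip

\noindent{\bf Note}: Manifolds are topological unless stated otherwise. They may be disconnected, but all components have the same dimension. We write $C_p$ for the cyclic group of order $p$, and $D(V)$, $S(V)$ for the unit disk and sphere of a representation $V$.

\bigskip

\noindent{\bf Main Theorem}
{\it A nonempty closed $m$-manifold $F$ is homeomorphic to the fixed set of a locally linear periodic map of some sphere if and only if $F$ is orientable and $\chi(F)=\chi(S^m)$. In that case the period can be taken to be $pq$, where $p$ and $q$ are any two sufficiently large distinct primes, both congruent to $1$ mod $4$ if $4$ divides $m$.}

\bigskip

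\noindent{\bf Remark 1}: In particular, every closed orientable manifold of odd dimension occurs. One example is $SU(3)/SO(3)$, which is not stably complex. Fixed sets need not even be triangulable, as the connected sum of the $E_8$-manifold with four copies of $S^1\times S^3$ shows.

\medskip

\noindent{\bf Remark 2}: Schultz \cite{Sc} raised the question of which Pontryagin numbers the fixed set of a smooth action on a sphere can have. For locally linear periodic maps the theorem answers it. An oriented bordism class of dimension $4k>0$ contains a connected fixed set if and only if its signature is even. Indeed $\sign F\equiv\chi(F)$ mod $2$, and connected sums with products of spheres change $\chi$ by $\pm2$.

\medskip

The smooth problem has a different answer, even among stably complex manifolds. We show in Theorem 3 that a connected fixed set of a periodic diffeomorphism of a sphere has signature divisible by $4$. So ${\mathbb C}P^2\#{\mathbb C}P^2\#(S^1\times S^3)$ occurs locally linearly but not smoothly. We do not characterize the smooth fixed sets, and we do not treat fixed sets with components of different dimensions.

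The action of $C_p\times C_q$ is built outwards from $F$. First we construct an equivariant neighborhood of $F$ whose boundary is framed, whatever the tangent bundle of $F$ may be. Next we puncture $F$, and extend the fixed sets of $C_p$ and $C_q$ to manifolds that are acyclic mod $p$ and mod $q$. The surgery obstructions met here need not vanish, but they can be moved to the puncture. This is where $\chi(F)$ and the congruence mod $4$ enter. Finally we thicken the singular set to a Euclidean space and add a point at infinity, which fills the puncture.

Section 2 describes earlier results, and section 3 collects the tools that we quote. The Main Theorem is proved in section 4. Section 5 treats the smooth obstruction.

\section{Review of Earlier Results}

Jones \cite{J} proved converses to Smith's theorem for actions on disks. Conner and Floyd \cite{CF} had shown that for composite periods the theorem fails badly: a periodic map of Euclidean space need not have any fixed point. For cyclic groups, the final result for Euclidean spaces and disks is the following \cite{EL,O}.

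\bigskip

\noindent{\bf Theorem 1}
{\it Let $G$ be cyclic, not of prime power order. A closed smooth manifold $F$ is the fixed set of a smooth $G$-action on some Euclidean space if and only if it is stably complex. It is the fixed set of a smooth $G$-action on some disk if and only if in addition $\chi(F)=1$.}

\bigskip

Doubling a disk realizes $F\sqcup F$ on a sphere. Morimoto and Pawa{\l}owski \cite{MP,M} delete the unwanted copy by equivariant surgery, and so determine the fixed sets on spheres for perfect groups and certain nilpotent groups, among others. For a periodic map the Lefschetz formula forbids such a deletion. Schultz \cite{Sc} constructed periodic diffeomorphisms of spheres whose fixed sets have nonzero Pontryagin numbers, but we know of no earlier characterization of the smooth or locally linear fixed sets for composite periods.

In the locally linear categories, Cappell and Weinberger \cite{CW2} studied fixed sets of semifree actions on spheres, which are again homology spheres. Their analysis of block bundles with lens space fibre, and their mixing of actions at different primes \cite{CW1}, are the closest precedents for Lemmas 1--4 below. The Witt class over $\F_q$ in Lemma 6 is a form of the invariant of Conner and Raymond that was computed by Alexander, Hamrick and Vick \cite{AHV}. The thickening at the end of the proof is the method of \cite{EL}.

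\section{Review of Methods}

Transversality, handle theory and surgery are used in the topological category \cite{KS,FQ}.

We first recall blocked surgery \cite{Q1,BLR,R}. Let $B$ be a closed oriented triangulated manifold and $\pi$ a cyclic group of odd order. Let $Y\to B$ be a fibration of free $\pi$-pairs, whose fibre $(Q,\pa Q)$ is a compact oriented manifold of dimension at least $6$. Assume that $Y$ is pulled back from a simply connected space. Then over each simplex $\sigma$ it has a preferred equivalence with $\sigma\times Q$. An equivariant degree one normal map $f\colon X\to Y$, made transverse to the simplices, gives normal maps $X_\sigma/\pi\to\sigma\times Q/\pi$. If these are simple equivalences over $\pa Q/\pi$, they define an invariant of normal bordism rel boundary,
\[
o(f)\in H_{\dim X}(B;\bL(\Z\pi)).
\]
Here $\bL$ is the periodic simple surgery spectrum. If $Q$ is simply connected and $o(f)=0$, then all blocks can be made simple equivalences. If $f$ is the identity of $Q$ over one vertex in each component of $B$, this can be preserved, since the relative obstruction group is a summand of the absolute one. By the $s$-cobordism theorem, $X$ is then a block bundle with fibre $Q$. A product structure on a block can be chosen to extend a given one over $\pa Q$.

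There is a splitting $\bL(\Z\pi)=\bL(\Z)\vee\widetilde\bL(\Z\pi)$. The reduced groups vanish in odd degrees. In even degrees the multisignature identifies them with a sum of copies of $4\Z$, one for each conjugate pair of nontrivial characters (see \cite{W1} \S13A, \cite{W2}, \cite{Ba}). The reduced groups of $\R\pi$, with torsions in $\pm\pi$, have the same description. Hence
\begin{equation}\label{real}
\widetilde\bL(\Z\pi)\simeq\widetilde\bL(\R\pi).
\end{equation}
Over $\R\pi$ quadratic and symmetric $L$-theory agree, and the image of $o(f)$ is the difference of the blocked symmetric signatures of $X/\pi$ and $Y/\pi$.

Next, block bundles can be pulled back to manifolds that are not triangulated (compare \cite{BRS}, Chapters II and VII). Let $i\colon F\to B$ be a map from a closed manifold. Make $i$ transverse to the barycenters of the simplices, in order of decreasing dimension. After a homotopy we get a decomposition $F=\bigcup F_\sigma\times\sigma$, where the $F_\sigma$ are manifolds with corners and $i$ is the projection on each piece. For a manifold $X\to B$ transverse to the simplices, put
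\[
i^*X=\bigcup F_\sigma\times X_\sigma .
\]
This is a manifold, and the construction commutes with taking boundaries. If $X$ is a block bundle with fibre $Q$, then $i^*X$ is locally homeomorphic to $F\times Q$. A blockwise embedding $X\subset B\times\R^N$ pulls back to an embedding $i^*X\subset F\times\R^N$ with the induced normal bundle. So, stably and with pullbacks omitted,
\begin{equation}\label{tangent}
T(i^*X)=TF+TX-TB.
\end{equation}

Finally we need a criterion for local linearity, due to Quinn (\cite{Q3} \S1, in particular Corollary 1.3; see also \cite{HW}).

\bigskip

\noindent{\bf Theorem 2}
{\it Let a finite group $G$ act on a manifold $M$. Suppose that every $M^H$ is a manifold, of dimension at least $5$ if $H\ne G$, and that $M^K$ is locally flat in $M^H$ whenever $H\subset K$. If the action is locally linear at one point of a component of $M^G$, then it is locally linear at every point of that component.}

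\bigskip

The hypotheses make $M/G$ homotopically stratified, and the strata of such a space are homogeneous. This way of obtaining local linearity was introduced in \cite{Q2}. Cappell, Weinberger and Yan combine it with a puncture of the fixed set in \cite{CWY}.

\section{Proof of the Main Theorem}

Until the last proof of this section, $F$ is a closed oriented manifold of dimension $m\ge1$ with $\chi(F)=\chi(S^m)$.

Let $B$ be the boundary of a smooth regular neighborhood, in a Euclidean space of high dimension, of a finite complex homotopy equivalent to $F$. It is a closed stably framed manifold of some dimension $b>m$, and there are maps $i\colon F\to B$ and $r\colon B\to F$ with $ri\simeq1$. Let $\theta$ be the pullback by $r$ of the stable normal bundle of $F$. Triangulate $B$ and choose a base vertex in each component.

Choose an even integer $a\ge b+10$ such that
\[
d=m+a\equiv 0\text{ or }3 \pmod 4 .
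\]
Let $p,q>2a$ be distinct primes that do not divide the order of the torsion of $H_*(B;\Z)$. If $4$ divides $m$, assume $p\equiv q\equiv1$ mod $4$. Put $n=pq$, and let $\Z_{(n)}$ be the integers localized at $\{p,q\}$. The stable stems $\pi^s_j$ with $0<j\le2a$ have order prime to $n$.

Let $G=C_p\times C_q$, and put $G_1=G/C_p$, $G_2=G/C_q$, $G_3=G$. Let $V_j$ be a complex representation of $G_j$, of real dimension $a$, that is free away from $0$. Put
\[
V=V_1\oplus V_2\oplus V_3,\qquad W_1=V_2\oplus V_3,\qquad W_2=V_1\oplus V_3 .
\]

A {\it triple} consists of free $G_j$-spaces $Y_j$, $j=1,2,3$, and an equivariant cofibration $Y_1\times S(W_1)\sqcup Y_2\times S(W_2)\to Y_3$. We denote it by the same letter as its total space
\[
Y=Y_1\times D(W_1)\;\cup\;Y_3\;\cup\;Y_2\times D(W_2).
\]
Maps of triples are the identity on the factors $D(W_j)$. In a {\it manifold triple} the $Y_j$ are compact manifolds and the cofibration is the inclusion of $\pa Y_3$. The basic example is $Q=S(V)$, with $Q_1=S(V_1)$, $Q_2=S(V_2)$, and $Q_3$ the complement of open tubes around these. Each $Q_j$ is simply connected, and the action on $Q$ extends to a torus.

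A {\it $\theta$-framing} of a manifold triple $X$ over $B$ consists of equivariant stable isomorphisms
\[
TX_1\cong\theta\oplus V_1,\qquad TX_2\cong\theta\oplus V_2,\qquad TX_3\cong\theta\oplus V,
\]
which agree along $\pa X_3$. The actions being free, these are stable isomorphisms of bundles over the orbit manifolds. If $\theta$ is omitted we speak of a {\it framing}. All these notions have evident versions without group actions.

We begin with the homotopy type of the neighborhood.

\bigskip

\noindent{\bf Lemma 1}
{\it There are a simply connected $\Z_{(n)}$-acyclic space $Z$, a fibration of triples $Y_Z\to Z$ with fibre $Q$, and a map $B\to Z$, such that the pullback $Y\to B$ has the following property when the action is forgotten. For $j=1,2$, the spherical fibration $Y_j$ is stably equivalent to $\theta$, and $Y$ is the fibrewise join $Y_j*S(W_j)$, with $Y_j\times D(W_j)$ the usual neighborhood of $Y_j$.}

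\begin{proof}
Let $\mc B$ classify three oriented $S^{a-1}$-fibrations $\xi_1,\xi_2,\xi_3$ together with trivializations of $\xi_2*\xi_3$ and $\xi_1*\xi_3$. The stable class of $\xi_1$ defines a $(b+2)$-connected map $\mc B\to BSG$. So $\theta$ lifts to $\mc B$, and the localization $\mc B_{(n)}$ is $(b+1)$-connected. Let $Z$ be the homotopy fibre of $\mc B\to\mc B_{(n)}$. It is simply connected and $\Z_{(n)}$-acyclic, and $B\to\mc B$ lifts to $Z$. We may assume that the base vertices go to the base point.

The join $\xi_1*\xi_2*\xi_3$, with the two trivializations, is a fibration of nonequivariant triples with the required property. It is classified by a map $Z\to B\mc A$, where $\mc A$ is the identity component of the monoid of nonequivariant self-maps of the triple $Q$. Let $\mc A_G$ be the identity component of the monoid of equivariant ones. We have to lift to $B\mc A_G$.

The space $\mc A$ is a component of the homotopy pullback of
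\[
\Map(Q_3,Q_3)\longrightarrow\Map(\pa Q_3,Q_3)\longleftarrow\Map(Q_1,Q_1)\times\Map(Q_2,Q_2),
\]
and similarly for $\mc A_G$. Let $\Map(K,Q_j)$ be one of these mapping spaces. The group $G_j$ acts freely on $K$. It acts trivially on $\pi_*Q_j$ and on the cohomology of $K$, because the actions extend to a torus. Hence
\[
H^s(K/G_j;\pi_tQ_j)\to H^s(K;\pi_tQ_j)
\]
is an isomorphism after inverting $n$. By the Federer spectral sequence, the equivariant and nonequivariant mapping spaces have the same homotopy groups in positive degrees after inverting $n$. (Their fundamental groups are nilpotent.) By the Mayer--Vietoris sequence of the pullback, the same holds for $\mc A_G$ and $\mc A$.

Thus the homotopy groups of the fibre of $B\mc A_G\to B\mc A$ are $n$-power torsion. As $Z$ is simply connected and $\Z_{(n)}$-acyclic, all obstructions to lifting vanish.
\end{proof}

Since $Z$ is $\Z_{(n)}$-acyclic, the maps of triples over $B$
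\begin{equation}\label{zigzag}
Y\longrightarrow B\times Y_Z\longleftarrow B\times Q
\end{equation}
are fibrewise $\Z_{(n)}$-homology equivalences on each of the three pieces.

\bigskip

\noindent{\bf Lemma 2}
{\it There are a $\theta$-framed manifold triple $X$ and a map of triples $f\colon X\to Y$ such that
\begin{enumerate}
\item over each base vertex, $f$ is the identity of $Q$;
\item after forgetting the action, $X_1$, $X_2$ and $X$ bound as $\theta$-framed manifolds over $B$.
\end{enumerate}}

\begin{proof}
Let $\Omega^G(Y)$ be the bordism group of $\theta$-framed manifold triples of dimension $b+3a-1$ mapping to $Y$. It lies in a long exact sequence whose other terms are twisted framed bordism groups of $Y_3/G$ and of $Y_1/G_1\sqcup Y_2/G_2$. Assign to a class its restrictions over the base vertices, as bordism classes of framed triples over $Q$, and the three bordism classes in (2). This is a homomorphism. We must show that its image contains the element consisting of the linearly framed identity of $Q$ at each base vertex and three zeros. It is enough to do so after tensoring with $\Z_{(n)}$, and after tensoring with $\Z[1/n]$.

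Over $\Z_{(n)}$ we may replace $Y$ by $B\times Q$, by (\ref{zigzag}). Since the stable stems in the relevant range have order prime to $n$, there is a closed $\theta$-framed $b$-manifold $B'\to B$ having the same degree $u$, prime to $n$, over each component. The class $u^{-1}[B'\times Q]$ is as required, because the spheres $Q_1$, $Q_2$ and $Q$ bound framed disks.

Now invert $n$. The group $G_j$ acts trivially on the homology of the fibre $Q_j$. So it acts unipotently, and hence trivially, on $H_*(Y_j;\Z[1/n])$. By transfer and the five lemma, forgetting the action is an isomorphism on $\Omega^G(Y)[1/n]$, and likewise for the groups over the base vertices. Without the action, transversality identifies bordism of triples with $\theta$-framed bordism of the total space $Y$.

Represent $\theta$ by a $3a$-disk bundle with boundary $S(\theta)$, and take the class of a fibre homotopy equivalence $S(\theta)\to Y$. It satisfies (1), and $S(\theta)$ bounds over $B$. The class of $X_j$ over $B$ is its image under the fibrewise collapse $Y\to B\times(D(W_j)/S(W_j))$. This collapse factors through the projection $Y_j*S(W_j)\to B\times D(W_j)$, so it is fibrewise null-homotopic. Therefore $X_1$ and $X_2$ bound as well.
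\end{proof}

The next lemma controls the part of the blocked surgery obstruction that the covering space does not detect.

\bigskip

\noindent{\bf Lemma 3}
{\it Let $\pi$ be one of the groups $G_j$. Let $Y'\to B$ be pulled back from a fibration $Y'_Z\to Z$ of free $\pi$-spaces, whose fibre $Q'$ is a closed oriented manifold. Then for every degree one normal map $f\colon X'\to Y'$, the component of $o(f)$ in $H_*(B;\widetilde\bL(\Z\pi))$ is zero.}

\begin{proof}
After localizing at $p$ or at $q$, both $H_*(B)$ and $L_*(\Z\pi)$ are torsion free, so the Atiyah--Hirzebruch spectral sequence collapses. Hence
\begin{equation}\label{notorsion}
H_*(B;\bL(\Z\pi))\text{ has no $p$-torsion and no $q$-torsion.}
\end{equation}
By (\ref{real}), it therefore suffices to prove vanishing in $H_*(B;\widetilde\bL(\R\pi))[1/n]$.

The maps $Y'\to B\times Y'_Z\leftarrow B\times Q'$ are $\R\pi$-chain equivalences over each simplex. They match the fundamental classes, and hence the symmetric structures. Over a simplex $\sigma$, the resulting chain equivalence is homotopic to the one induced by the preferred equivalence $Y'|_\sigma\simeq\sigma\times Q'$, so it is simple. Thus $Y'/\pi$ and $B\times Q'/\pi$ have the same blocked symmetric signature in $H_*(B;\bL(\R\pi))$.

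It follows that the image of $o(f)$ is the symmetric signature of the oriented bordism class
\[
[X'/\pi]-[B\times Q'/\pi]\in\Omega_*(B\times B\pi).
\]
After inverting $n$ this class comes from $\Omega_*(B)$. So its symmetric signature comes from $H_*(B;\bL(\R))$, and has zero reduced component.
\end{proof}

\noindent{\bf Lemma 4}
{\it There is a $G$-block bundle over $B$ with fibre $D(V)$ whose pullback $N$ to $F$ has the following properties. The boundary of $N$ is a framed manifold triple $T$, and for $j=1,2$ the manifold $T_j$ bounds a compact framed free $G_j$-manifold.}

\begin{proof}
We make the map $f$ of Lemma 2 a block equivalence, one piece $f_j\colon X_j\to Y_j$ at a time. Each $f_j$ is a normal map, of degree one by (1).

We use the following observation. Let $\xi$ be a spherical fibration over $B$ with fibre dimension at least $b+2$, and let $h\colon M\to\xi$ be a $\theta$-framed map of degree one such that $M$ bounds over $B$. Then $o(h)=0$ in $H_*(B;\bL(\Z))$. Indeed, the null-bordism lifts the class of $h$ to a degree one element in the homotopy of the Thom spectrum of $\xi-\theta$. By uniqueness of the Spivak fibration of $B$, this element is induced by a fibre homotopy equivalence $S(\theta)\to\xi$. So $h$ is normally bordant to that equivalence.

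Let $j=1$ or $2$. By Lemma 3, $o(f_j)$ lies in the summand $H_*(B;\bL(\Z))$. On this summand the transfer to the trivial group is multiplication by $|G_j|$. The transfer of $o(f_j)$ is zero by (2) and the observation. So $o(f_j)=0$ by (\ref{notorsion}). Make $X_j$ a block bundle with fibre $Q_j$, and attach to $X_3$ the product of the normal bordism with $S(W_j)$. This does not change the class of $f$ in $\Omega^G(Y)$.

To apply Lemma 3 to $f_3$ we close up the fibre. The $C_q$-fixed set of $S(W_1)$ is $S(V_2)$, with normal bundle $V_3$. A free oriented action of an odd order group that bounds nonequivariantly has a multiple, by a power of the group order, that bounds freely. Apply this to $C_p$ acting on $S(V_2)$, and thicken the null-bordism by $D(V_3)$. This gives a bordism from a multiple of $S(W_1)$ to a free $G$-manifold, to which we apply the same fact. So for some power $s$ of $n$, the union of $s$ copies of $S(W_1)$ bounds an oriented $G$-manifold $R_1$ on which $C_p$ acts freely. Similarly we find $R_2$, with the same $s$.

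The space
\[
sY_3\;\cup\;Y_1\times R_1\;\cup\;Y_2\times R_2
\]
is a fibration pulled back from $Z$, and its fibre is a closed free $G$-manifold. The corresponding union of $sf_3$ and the block equivalences $f_j\times1$ is a normal map with obstruction $s\cdot o(f_3)$. By Lemma 3 and (\ref{notorsion}), $o(f_3)$ lies in $H_*(B;\bL(\Z))$. Its transfer is the obstruction of the nonequivariant map $X\to Y$, since that map is a block equivalence outside $X_3$. This is zero by (2) and the observation, so $o(f_3)=0$.

We may now assume that $X$ is a block bundle of triples with fibre $Q=S(V)$. Coning the blocks, by induction on dimension, gives a block bundle with fibre $D(V)$. Its pullback $N$ has boundary $T=i^*X$. Since $B$ is framed and $i^*\theta=-TF$, formula (\ref{tangent}), applied to the orbit manifolds, frames $T$.

It remains to show that the class of $T_1$ in the bordism group of framed free $G_1$-manifolds is zero; the case of $T_2$ is the same. Away from $q$ this group injects into $\pi^s_{d-1}$ by transfer. There the class vanishes, since the null-bordism in (2) pulls back to $F$. At $q$, note that $T_1/G_1\to BG_1$ factors through $(Y_Z)_1/G_1$, which has the $q$-local homology of an $(a-1)$-dimensional lens space. Its twisted framed bordism in degree $d-1$ involves only the stems $\pi_j^s$ with $m\le j\le d-1$. So it vanishes at $q$.
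\end{proof}

The action on $N$ is locally linear with fixed set $F$. Choose a disk $D^m$ in the interior of a piece $F_v$, with $v$ a vertex. Over this disk $N$ is $D^m\times D(V)$. Put
\[
F_0=F-\operatorname{int}D^m,\qquad N_0=N-\operatorname{int}D^m\times D(V).
\]
To extend the fixed set of $C_p$ beyond $N_0$ we need some algebra. Let $C=G_1\cong C_q$ and $R=\Z[\zeta]$, where $\zeta$ is a primitive $q$-th root of unity.

\bigskip

\noindent{\bf Lemma 5}
{\it Let $C$ act by isometries on an even unimodular lattice $K$. Suppose that $K\otimes\Q$ is free over $\Q C$, that $K\otimes_{\Z C}R[1/q]$ is stably free, and that the induced $\F_q$-valued form on $\hat H^0(C;K)$ is hyperbolic. Then there is an even unimodular lattice $K'\subset K\otimes\Q$, free over $\Z C$, with $K'[1/q]=K[1/q]$.}

\begin{proof}
Let $\hat\Z$, $\hat R$, $\hat K$ be the completions at $q$. Consider the associated hermitian form $\lambda$ on $\hat K$, with values in the local ring $\hat\Z C$. If some $\lambda(x,y)$ is a unit, then so is some $\lambda(z,z)$, because $q$ is odd. In that case $z$ spans a free orthogonal summand. Continuing, we split $\hat K$ into a free module and an orthogonal complement $K''$ with no free summand. By the classification of $\hat\Z C$-lattices \cite{CR},
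\[
K''=\hat\Z^u\oplus\hat R^v .
\]
The two summands are orthogonal, and $u=v$ because $K\otimes\Q$ is free.

The form on $\hat\Z^u$ reduces mod $q$ to the form on $\hat H^0(C;K)$. So it is hyperbolic by Hensel's lemma. The form on $\hat R^v$ is the trace of a hermitian form $h$. The different of $\hat R$ is generated by $\delta^{q-2}$, where $\delta=\zeta-\zeta^{-1}$, so $\delta^{q-2}h$ is unimodular and skew-hermitian. Its reduction mod $\delta$ is symplectic, and therefore it too is hyperbolic.

Thus $K''\otimes\Q$ is the hyperbolic form on a free module over $\hat\Z C\otimes\Q$, and contains a free unimodular $\hat\Z C$-lattice. Replace $K''$ by this lattice, and leave the completions of $K$ at the other primes unchanged. This defines an even unimodular lattice $K'$, projective over $\Z C$, with $K'[1/q]=K[1/q]$. A projective $\Z C$-module is determined by its rank and its ideal class over $R$ \cite{CR}. The class groups of $R$ and $R[1/q]$ agree, since the prime over $q$ is principal. So $K'$ is free.
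\end{proof}

\noindent{\bf Lemma 6}
{\it There is a compact framed free $G_1$-manifold $P_1$, whose boundary contains $T_1\cap N_0$ as a framed submanifold of codimension $0$, such that $A_1=N_0^{C_p}\cup P_1$ is $\F_p$-acyclic and $\pa A_1$ is a homotopy sphere.}

\bigskip

Exchanging $p$ and $q$ gives $P_2$ and an $\F_q$-acyclic manifold $A_2=N_0^{C_q}\cup P_2$.

\begin{proof}
Let $P$ be a framed free null-bordism of $T_1$, and let $k=\lfloor d/2\rfloor$. By surgery below the middle dimension on $P/C\to BC$, we may assume that $P$ is $(k-1)$-connected. The group $C$ acts semifreely on the closed $d$-manifold $A=N^{C_p}\cup P$. The fixed set is $F$, of codimension $a\ge k+5$. Hence $A$ is $(k-1)$-connected and
\[
K:=H_k(A)=\pi_k(P).
\]
The manifold $A_0=N_0^{C_p}\cup P$ is $A$ with a linear disk removed. We shall change $P$ in its interior and along $D^m\times S(V_1)\subset\pa A_0$.

\medskip

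{\it Case 1: $m$ is even.} Then $d=2k$ with $k$ even. The intersection form on $K$ is unimodular, and it is even because $P$ is framed. We check the hypotheses of Lemma 5.

For $1\ne g\in C$ the Lefschetz formula gives $2+\operatorname{tr}(g|K)=\chi(F)=2$. So $K\otimes\Q$ is free. Since $C$ acts trivially on $H_*(A,P)$, the only homology of $P/C$ with coefficients in $R[1/q]$ is $K\otimes_{\Z C}R[1/q]$. This projective module is stably free, because $P/C$ has the homotopy type of a finite complex.

For the third hypothesis, let $t\in H^2(BC;\Z)$ be a generator. Let $\mc H$ be the degree zero part of the localized Borel cohomology $H^*_C(A;\Z)[t^{-1}]$. Integration over $A$, times $t^k$, is a linear map $I\colon\mc H\to\F_q$. We compute the Witt class of the form $I(xy)$ in two ways.

The Serre spectral sequence has three rows, $0$, $k$ and $2k$. A fixed point splits off the bottom row, and the equivariant Thom class $\omega$ of a fixed point shows that the top row survives. So the spectral sequence degenerates. The element $1\in\mc H$ is isotropic, and $1^\perp/\langle1\rangle$ is $\hat H^0(C;K)$ with the form induced by intersections. Hence $\mc H$ is nonsingular and Witt equivalent to $\hat H^0(C;K)$.

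On the other hand, $H^*(F;\Z)$ has no $q$-torsion, so the localization theorem identifies $\mc H$ with the ring $H^{\rm even}(F;\F_q)$. Write the Euler class of $V_1$ as $e\,t^{a/2}$, with $e\in\F_q^\times$. The Thom class $\omega$ of a point in a component $F'$ of $F$ restricts to $\pm e\,t^{a/2}$ times the top class of $F'$. So $I$ takes the value $\pm e^{-1}$ on that top class. The classes of degree $>m/2$ form an isotropic subspace, whose orthogonal complement consists of the classes of degree $\ge m/2$. Hence the Witt class is zero if $m\equiv2$ mod $4$. If $4$ divides $m$, it is
\[
\sum_{F'}\pm\sign(F')\,\langle e\rangle\in W(\F_q).
\]
The total coefficient is congruent to $\chi(F)=2$ mod $2$, and $2W(\F_q)=0$ since $q\equiv1$ mod $4$. So the class is zero in this case too.

Let $K'$ be given by Lemma 5. Since $k$ is even and $q$ is odd, an even hermitian form over $\Z C$ has a unique quadratic refinement. By Wall realization (\cite{W1} Theorem 5.8, without torsion), attach framed free $k$-handles to $P$ along $D^m\times S(V_1)$, with intersection form $-K'$. This form is unimodular, so the new boundary of $A_0$ is a homotopy sphere. The new intersection form is $K\perp-K'$.

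Choose $l$ with $q^lK'\subset K$. The submodule $\{(x,x):x\in q^lK'\}$ is free over $\Z C$, and all intersections and self-intersections vanish on it. By \cite{W1} Theorem 5.2, we can do framed surgery on a basis of it in the interior of $P/C$. After inverting $q$ the submodule is a Lagrangian summand. So the resulting manifold $A_1$ is $\Z[1/q]$-acyclic.

\medskip

{\it Case 2: $m$ is odd.} Then $d=2k+1$ with $k$ odd. Represent $\Z C$-generators of $K$ by disjoint framed embeddings of $S^k\times D^{k+1}$ in $P/C$. Join them to $D^m\times S(V_1)/C$ by disjoint thickened arcs, and remove all this from $P/C$. This changes $A_0$ to a $(k-1)$-connected manifold $A'$. Its boundary is the connected sum of a sphere with free orbits of $S^k\times S^k$. Thus $H=H_k(\pa A')$ is a hyperbolic skew-hermitian quadratic module over $\Z C$, with a basis of longitudes $e_\alpha$ and meridians $f_\alpha$.

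The map $H\to H_k(A')$ is onto. By duality the reduced homology of $A'$ is free abelian and concentrated in degree $k$, and the kernel $J$ of this map is a Lagrangian. Rationally $J\oplus J^*$ is free and $J\cong J^*$, so $J\otimes\Q$ is free over $\Q C$. As $p\ne q$, it follows that $J/p$ is free over $\F_pC$.

The ring with involution $\F_pC$ is a product of fields and of pairs of fields exchanged by the involution. Over each factor, two free Lagrangians are coordinate subspaces for a common hyperbolic basis. So they have a common Lagrangian complement: in a hyperbolic plane $\langle e,f\rangle$ where they differ, take $e+f$. Apply this to $J/p$ and the span of the $f_\alpha$. The complement is spanned by elements $e_\alpha+\sum c_{\alpha\beta}f_\beta$, with $c$ a hermitian matrix. Since $p$ is odd, $c$ lifts to a matrix over $\Z C$ of the form $c'+c'^*$. The lifted elements are a basis of a Lagrangian summand $J'\subset H$ on which the self-intersections vanish.

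Represent this basis by disjoint framed spheres in the free part of $\pa A'/C$, and attach framed free $(k+1)$-handles along them. The new boundary is a homotopy sphere, because $J'$ is a Lagrangian summand. The new manifold $A_1$ is $\F_p$-acyclic, because $J'\to H/J=H_k(A')$ is an isomorphism mod $p$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Suppose that $F$ is the fixed set of a locally linear action of a cyclic group on a sphere. The fixed set $M$ of the Sylow $2$-subgroup is a mod $2$ homology sphere. So it is an orientable rational homology sphere, and $F$ is the fixed set in $M$ of a map of odd order. Hence $F$ is orientable and has even codimension in $M$ (\cite{Br} IV.2). The Lefschetz formula gives $\chi(F)=\chi(M)=\chi(S^m)$.

We turn to the converse. If $m=0$, then $F$ is two points and a linear action will do. For $m\ge1$ use the notation above, and form the compact locally linear $G$-manifold
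\[
M_0=N_0\;\cup\;P_1\times D(W_1)\;\cup\;P_2\times D(W_2)
\]
of dimension $m+3a$. Its singular set $A_1\cup_{F_0}A_2$ has dimension $d$ and is an equivariant deformation retract. The complement of the singular set deforms into the part
\[
(T_3\cap N_0)\;\cup\;P_1\times S(W_1)\;\cup\;P_2\times S(W_2)
\]
of the boundary. So on this complement the tangent bundle is stably and equivariantly isomorphic to $V$.

Attach finitely many free $G$-cells of dimension at most $d+1$ to $M_0$ to make it $d$-connected. The only remaining reduced homology is a $\Z G$-lattice in degree $d+1$. Its Tate cohomology vanishes for $C_p$ and for $C_q$, since the fixed sets $A_1$ and $A_2$ are acyclic mod $p$ and mod $q$. So it is projective, and its sum with a free module of countably infinite rank is free. We can therefore attach countably many more free cells, of dimensions $d+1$ and $d+2$, to get a contractible space.

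Realize these cells, one orbit at a time, by free handles. This is possible because $m+3a\ge2d+10$. Each attaching sphere can be pushed off the singular set and the earlier cores, and then into the free part of the boundary. There it can be embedded disjointly from its translates. Its normal bundle is stably trivial and in the stable range, and we frame it so that the isomorphism of the tangent bundle with $V$ extends over the handle. Add a boundary collar after each step. We obtain compact manifolds $M_0\subset M_1\subset\cdots$, whose union $E$ is a contractible open manifold with a locally linear action.

For large $l$, the manifold $M_l$ is simply connected, and so is $\pa M_l$ by general position. The later handles have index at least $2$, so $E-M_l$ is simply connected too. Hence $E$ is homeomorphic to Euclidean space \cite{Si}. The action extends to the sphere $\Sigma=E\cup\{\infty\}$, and
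\[
\Sigma^{C_p}=A_1\cup\operatorname{cone}(\pa A_1),\quad
\Sigma^{C_q}=A_2\cup\operatorname{cone}(\pa A_2),\quad
\Sigma^G=F_0\cup\operatorname{cone}(S^{m-1})\cong F.
\]
The first two are manifolds, because $\pa A_1$ and $\pa A_2$ are homotopy spheres.

It remains to prove local linearity at $\infty$. Each proper inclusion of one fixed set in another has codimension at least $3$ and is locally flat away from $\infty$. In each of $\Sigma$, $\Sigma^{C_p}$ and $\Sigma^{C_q}$, the point $\infty$ has arbitrarily small neighborhoods $U$ with $U-\infty$ simply connected. Removing a locally flat submanifold of codimension at least $3$ leaves $U-\infty$ simply connected. So the inclusions are $1$-LCC, and hence locally flat at $\infty$ as well \cite{DV}. Since $m\ge1$, the component of $\Sigma^G$ through $\infty$ contains points of $E$, where the action is locally linear. By Theorem 2 it is locally linear at $\infty$. A generator of $G$ is the required map of period $pq$.
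\end{proof}

\section{A Congruence for Smooth Fixed Sets}

The construction used only that the signature of $F$ is even. For diffeomorphisms more is true, whatever the period. Congruences of this kind for maps of prime order appear in \cite{AHV}.

\bigskip

\noindent{\bf Theorem 3}
{\it If a closed connected manifold $F$ of dimension $4k>0$ is the fixed set of a periodic diffeomorphism of a sphere, then $\sign F\equiv0$ mod $4$.}

\begin{proof}
As in the last section, $F$ is the fixed set of a diffeomorphism $g$ of odd order of an oriented rational homology sphere $M$. Let $\mc O$ be obtained from $\Z_{(2)}$ by adjoining a root of unity of that order. The normal bundle of $F$ in $M$ is a sum of complex eigenbundles $\nu_\lambda$, and the numbers $1\pm\lambda$ are units of $\mc O$. Put
\[
\Theta=\prod_\lambda\frac{\sum_j\lambda^j\Lambda^j\nu_\lambda}{\sum_j(-\lambda)^j\Lambda^j\nu_\lambda}\in K(F)\otimes\mc O .
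\]
Numerators and denominators agree mod $2$. So $\Theta=u+2\xi$, where $u$ is a unit of $\mc O$ and $\xi$ has rank zero.

Let $s\colon K(F)\otimes\mc O\to\mc O$ be the index of the twisted signature operator. The $G$-signature theorem \cite{AS} gives
\[
0=\pm\sign(g,M)=s(\Theta)=u\sign F+2s(\xi).
\]
The signature operator is the sum of two elliptic operators, one defined on self-dual even forms and one on self-dual odd forms. After twisting by a bundle, the difference of their indices is the index of the twisted Euler operator, which is $\chi(F)$ times the rank. So $s$ takes even values on classes of rank zero. Hence $\sign F\in4\mc O\cap\Z=4\Z$.
\end{proof}

The manifold ${\mathbb C}P^2\#{\mathbb C}P^2\#(S^1\times S^3)$ is stably complex, with Euler characteristic $2$ and signature $2$. It is the fixed set of a periodic diffeomorphism of a Euclidean space by Theorem 1, and of a locally linear periodic map of a sphere by the Main Theorem. By Theorem 3 it is not the fixed set of any periodic diffeomorphism of a sphere.

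\end{document}
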